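\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{note}{Note}
\newtheorem*{notation}{Notation}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
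\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Vector bundles on compact homogeneous manifolds]
{Holomorphic vector bundles on simply connected compact homogeneous complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simply connected compact homogeneous complex manifold $X$ is a principal torus bundle over a flag manifold $B$. We show that every holomorphic vector bundle on $X$ is obtained from an algebraic vector bundle on $B$ together with a family of commuting endomorphisms. It follows that a topological vector bundle on $X$, of any rank, has a holomorphic structure if and only if it is the pullback of an algebraic bundle on $B$. When $X$ is not K\"ahler and the rank is at least $\dim X$, we turn this into a purely topological criterion. For example, on a Calabi--Eckmann manifold or a simply connected compact Lie group, only the trivial bundle is holomorphic in this range. We also prove that all torsion-free sheaves on $X$ are filtrable, and that the resolution property fails whenever $X$ is not K\"ahler.
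\end{abstract}
\maketitle

\section{Introduction}

A topological complex vector bundle on a compact complex manifold need not carry a holomorphic structure, and it is a classical problem to decide when it does. On a projective manifold of dimension at most three, it is necessary and sufficient that the Chern classes be algebraic \cite{Schw,AR,BP}. On a non-algebraic surface, the Chern classes must also satisfy an inequality \cite{BL}, and exact answers are known for several classes of surfaces (see, for instance, \cite{TT,BM}). Holomorphic bundles on surfaces are nevertheless plentiful: any bundle of rank at least two with $c_1$ in the N\'eron--Severi group and $c_2$ large enough is holomorphic \cite{BL}, and every coherent sheaf is a quotient of a vector bundle \cite{Schu}. The last statement, called the \emph{resolution property}, fails for generic tori of dimension at least three \cite{Vo}.

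Much less is known about non-K\"ahler manifolds of higher dimension. The classical simply connected examples are the \emph{C-spaces} of Wang \cite{W}, that is, the simply connected compact complex manifolds with a transitive automorphism group. They include the Calabi--Eckmann manifolds $S^{2p+1}\times S^{2q+1}$, $p,q\geq 1$ \cite{CE}, and the simply connected compact Lie groups of even dimension with their left-invariant complex structures \cite{Sa}. Every C-space $X$ is a holomorphic principal bundle
\[ \pi:X\rightarrow B \]
over a flag manifold $B$, with fibre a complex torus $T$.

The closest earlier result is due to Verbitsky \cite{Ve}, who considers principal \emph{elliptic} bundles of dimension at least three on which some K\"ahler class of the base becomes exact. Using Hermitian--Einstein metrics, he proves that a stable bundle is a pullback from the base, up to a line bundle. He deduces that all bundles are filtrable when the base is projective. This covers the Calabi--Eckmann manifolds and $SU(3)$; for Hopf and Vaisman manifolds, see also \cite{Mo,Go,OV}. It does not cover fibres of higher dimension, and so leaves out all groups of rank greater than two. Moreover, filtrability alone does not settle the existence problem, because the rank-one pieces of a filtration could have singularities that contribute to the top Chern class.

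We treat all C-spaces and all holomorphic vector bundles, with no assumption of stability or positivity. We prove that each bundle comes from an algebraic bundle $V$ on $B$ and $\dim T$ commuting endomorphisms of $V$ (Theorem \ref{structure}). In every rank, the topological bundles on $X$ with a holomorphic structure are therefore exactly the pullbacks of algebraic bundles on $B$. If $X$ is not K\"ahler and $E$ is a topological bundle of rank at least $\dim X$, the condition becomes
\[ [E]\in \pi^*K(B), \]
where $K$ denotes topological K-theory (Theorem \ref{main}). This solves the existence problem on non-K\"ahler C-spaces in the whole stable range. In lower rank, it is reduced to the corresponding problem on $B$, which we do not solve in general; for $S^3\times S^3$, we give the complete list in all ranks.

Our main tool is the spectral support of a sheaf. For elliptic fibres, this is the spectral cover of \cite{BH,BM} (see also \cite{BHT}). As in \cite{BM}, we construct it from a Poincar\'e bundle over a covering of the dual torus, which is periodic only up to line bundles from the base. We play this twisted periodicity against a standard bound from commutative algebra. If a component of the support had a $k$-dimensional image in the dual torus, its fibres would have codimension at most $k$ in $B$, while the Hilbert polynomials of certain sheaves on them would have $2k$ independent periods. On a flag manifold, this forces $k=0$.

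Section 2 describes the line bundles that we need and proves the bound on periods. In Section 3, we determine the spectral support and deduce the structure theorem, filtrability, and the failure of the resolution property. The existence theorems are in Section 4.

\section{Line bundles}

Let $B$ be a connected projective manifold of dimension $m\geq 1$, and let $T=\ft/\Lambda$ be a complex torus of dimension $g\geq 1$. Set $\Lambda_\C:=\Lambda\otimes_\Z\C$ and
\[ \fa:=\ker(\Lambda_\C\rightarrow\ft)\cong\C^g,\qquad S:=\Lambda_\C/\Lambda\cong(\C^*)^{2g}. \]
There is an exact sequence of complex Lie groups
\[ 0\rightarrow\fa\rightarrow S\rightarrow T\rightarrow 0, \]
and the characters of $S$ are the functions $e^{2\pi i\mu}$, with $\mu$ in $\Lambda^*:=\Hom(\Lambda,\Z)$.

Let $q:Y\rightarrow B$ be a holomorphic principal $S$-bundle. The quotient
\[ X:=Y/\fa\stackrel{\pi}{\longrightarrow}B \]
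is a principal $T$-bundle of dimension $m+g$, whose fibres we denote $X_b$. Each $\mu\in\Lambda^*$ defines a line bundle $M_\mu$ on $B$, associated to $Y$ by the character $e^{2\pi i\mu}$. In the same way, each $\lambda\in\fa^*$ defines a line bundle $L_\lambda$ on $X$. The latter fit together into a line bundle $\cL$ on $X\times\fa^*$, namely the quotient of $Y\times\fa^*\times\C$ by the action
\[ a\cdot(y,\lambda,z)=(a\cdot y,\lambda,e^{2\pi i\lambda(a)}z),\qquad a\in\fa. \]

\begin{lemma}\label{poincare}
(i) Restriction to $\fa$ embeds $\Lambda^*$ as a lattice in $\fa^*$, and $\lambda\mapsto L_\lambda|_{X_b}$ identifies $\fa^*/\Lambda^*$ with $T^*:=\Pic^0(T)$. The restriction of $\cL$ to $X_b\times\fa^*$ is isomorphic to the pullback of the Poincar\'e bundle $\cP$ on $T\times T^*$.

(ii) If $\tau_\mu$ denotes translation by $\mu\in\Lambda^*$ on $\fa^*$, then $\tau_\mu^*\cL\cong\cL\otimes\pi^*M_\mu$.
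\end{lemma}

\begin{proof}
A point of $Y$ over $b$ identifies $X_b$ with $T=\Lambda_\C/(\Lambda+\fa)$. We have $\Lambda_\C=\fa\oplus\overline{\fa}$, and the holomorphic one-forms on $T$ are the elements of $H^1(T,\C)=\Lambda_\C^*$ that vanish on $\fa$. Hence $H^1(T,\cO_T)=\fa^*$, and the natural map $H^1(T,\Z)\rightarrow H^1(T,\cO_T)$ is restriction to $\fa$.

Extend $\lambda\in\fa^*$ by zero on $\overline{\fa}$. A local section of $L_\lambda|_{X_b}$ is a $\Lambda$-periodic function $f$ with $f(z+a)=e^{2\pi i\lambda(a)}f(z)$. The function $e^{-2\pi i\lambda}f$ descends to $\ft$, where it has the constant automorphy factors $e^{-2\pi i\lambda(\gamma)}$, $\gamma\in\Lambda$. Up to sign, this is the usual identification of $H^1(T,\cO_T)/H^1(T,\Z)$ with $T^*$. The last assertion of (i) follows from the universal property of $\cP$, since line bundles on $\fa^*$ are trivial.

By definition, $\tau_\mu^*\cL\cong\cL\otimes L_\mu$. The natural map $(Y\times\C)/\fa\rightarrow(Y\times\C)/S$ identifies $L_\mu$ with $\pi^*M_\mu$, which proves (ii).
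\end{proof}

For a coherent sheaf $\cG$ on $B$, consider the group of \emph{periods} of its Hilbert polynomial:
\[ \Gamma(\cG):=\{\mu\in\Lambda^*\ :\ \chi(\cG\otimes M_\mu\otimes N)=\chi(\cG\otimes N)\ \text{ for all }N\in\Pic(B)\}. \]
We say that $X=Y/\fa$ is \emph{admissible} if every non-zero coherent sheaf $\cG$ on $B$ satisfies
\begin{equation}\label{admissible}
\rk\Gamma(\cG)<2\max\{1,\codim\Supp\cG\}.
\end{equation}
To verify this condition for C-spaces, we need the following property of flag manifolds, that is, of quotients of complex semisimple groups by parabolic subgroups.

\begin{lemma}\label{periods}
Let $B$ be a flag manifold and $\cG$ a non-zero coherent sheaf on $B$. If the function $N\mapsto\chi(\cG\otimes N)$ is invariant under translation by a subgroup $\Delta$ of $\Pic(B)$, then
\[ \rk\Delta\leq\codim\Supp\cG. \]
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_\rho$ be the basis of $\Pic(B)$ given by fundamental weights. For every $I\subset\{1,\dots,\rho\}$, there is a fibration $B\rightarrow B_I$ onto a flag manifold such that the $h_i$ with $i\in I$ are pulled back from $B_I$. Removing an element from $I$ strictly enlarges the parabolic subgroup, so that
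\[ \dim B_I\leq m-(\rho-|I|). \]

Let $d=\dim\Supp\cG$, and let $\alpha$ be the effective $d$-cycle of $\cG$. By Riemann--Roch, $\chi(\cG\otimes N)$ is a polynomial of degree $d$ on $\Pic(B)_\Q$, with leading homogeneous part
\[ P(\omega)=\omega^d\cdot\alpha/d!. \]
A polynomial that is invariant under $\Delta$ factors through $\Pic(B)_\Q/\Delta_\Q$, and then so do its homogeneous parts. Choose $I$ such that the $h_i$, $i\in I$, form a basis of this quotient; thus $\rho-|I|=\rk\Delta$. An ample class $h$ is congruent modulo $\Delta_\Q$ to a class $\omega$ pulled back from $B_I$, and $P(\omega)=P(h)>0$. In particular $\omega^d\neq 0$, which gives $d\leq\dim B_I\leq m-\rk\Delta$.
\end{proof}

\begin{proposition}\label{C-spaces}
Every non-K\"ahler C-space is admissible.
\end{proposition}

\begin{proof}
By \cite{W,Ti}, a C-space $X$ is a holomorphic principal bundle over a flag manifold $B$, with fibre a complex torus $T$. We have $g\geq1$ because $X$ is not K\"ahler, and $m\geq 1$ because $X$ is simply connected. Since $H^1(B,\cO_B)=H^2(B,\cO_B)=0$, the exponential sequences of $S$ and $T$ show that principal $S$-bundles and principal $T$-bundles on $B$ are both classified by $H^2(B,\Lambda)$, compatibly with $S\rightarrow T$. Hence $X=Y/\fa$ for some principal $S$-bundle $Y$.

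Suppose that $M_\mu$ is trivial. There is then a map $Y\rightarrow\C^*$ that restricts to a multiple of $e^{2\pi i\mu}$ on a fibre of $q$. But $Y$ is simply connected, being an $\fa$-bundle over $X$, so that $\mu=0$. The homomorphism $\mu\mapsto M_\mu$ is therefore injective, and Lemma \ref{periods} gives $\rk\Gamma(\cG)\leq\codim\Supp\cG$. This implies \eqref{admissible}.
\end{proof}

\begin{remark*}
The manifold $X$ is also admissible if $g=1$, $m\geq 2$ and some $M_\mu$ is ample. Indeed, if $\Supp\cG$ has positive dimension, then $\Gamma(\cG)$ contains no non-zero multiple of $\mu$ and has rank at most one; otherwise, its rank is $2<2m$. This applies to the classical Hopf manifolds of dimension at least three. For $m=1$, skyscraper sheaves violate \eqref{admissible}, as they must in view of the non-filtrable bundles on Hopf surfaces \cite{BH}.
\end{remark*}

\section{Holomorphic vector bundles}

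Throughout this section, $\pi:X\rightarrow B$ is admissible. We use the following standard results.

\smallskip
\noindent(a) \emph{Flatness and base change} \cite{Fr,BS}. Let $f:U\rightarrow W$ be a proper map of complex spaces, with $W$ reduced, and let $F$ be a coherent sheaf on $U$. Then $F$ is flat over the complement of a nowhere dense analytic subset of $W$. Over the locus of flatness, the Euler characteristic of the restrictions $F_w$ to the fibres is locally constant. If these fibres have dimension $g$, then $Rf_*F$ is locally represented there by a complex of finite free modules in degrees $0,\dots,g$, whose fibre at $w$ computes $H^*(F_w)$. If moreover $h^0(F_w)$ is constant, then $f_*F$ is locally free, with fibres $H^0(F_w)$.

\smallskip
\noindent(b) \emph{The acyclicity lemma} \cite{PS}. Let $K^0\rightarrow\dots\rightarrow K^g$ be a complex of finite free modules over a regular local ring of dimension $c$. If its cohomology has finite length, then $H^i(K)=0$ for $i<c$. In particular, $c\leq g$ unless the complex is acyclic.

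\smallskip
\noindent(c) \emph{Mukai's theorem} (\cite{Mu}; for non-algebraic tori, see \cite{BBP}). The functor
\[ \Psi(Q):=Rp_{1*}(\cP\otimes p_2^*Q) \]
is an equivalence from the derived category of bounded complexes with coherent cohomology on $T^*$ to that on $T$. A quasi-inverse is $G\mapsto Rp_{2*}(\cP^{-1}\otimes p_1^*G)[g]$.

\smallskip
On sheaves of finite length, $\Psi$ is exact, and it sends a sheaf of length $r$ to a vector bundle of rank $r$. The next lemma is Mukai's description of homogeneous bundles, in the form that we need.

\begin{lemma}\label{fibre}
(i) Let $G$ be a coherent sheaf on $T$ such that $H^*(T,G\otimes P^{-1})=0$ for all $P\in T^*$ outside a finite set $\Sigma$. Then $G\cong\Psi(Q)$ for a sheaf $Q$ of finite length supported in $\Sigma$.

(ii) Let $A$ be the ring of functions of a finite subspace of $T^*$, and let $Q$ be a finite $A$-module. Then the natural maps
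\[ Q\rightarrow\Hom(\Psi(A),\Psi(Q)),\qquad \Hom(\Psi(A),\Psi(Q))\otimes_A\Psi(A)\rightarrow\Psi(Q) \]
are isomorphisms.
\end{lemma}

\begin{proof}
By (a), $Rp_{2*}(\cP^{-1}\otimes p_1^*G)$ is locally a free complex in degrees $0,\dots,g$, with cohomology supported in $\Sigma$. By (b), it is a sheaf $Q$ placed in degree $g$, and (c) gives (i). The first map in (ii) is bijective because $\Psi$ is fully faithful and $Q=\Hom(A,Q)$. The second is then the isomorphism $Q\otimes_A\Psi(A)\cong\Psi(Q)$ given by the definition of $\Psi$.
\end{proof}

\subsection{The spectral support of a coherent sheaf}

Let $F$ be a coherent sheaf on $X$, and let $B^\circ\subset B$ be the dense Zariski open set over which it is flat. If $F$ is a vector bundle, then $B^\circ=B$. Consider the projection $p:X\times\fa^*\rightarrow B\times\fa^*$ and the coherent sheaf
\[ \cH:=\bigoplus_i R^ip_*(F\otimes\cL^{-1}), \]
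where $F$ also denotes its pullback to $X\times\fa^*$. Lemma \ref{poincare} and the projection formula give
\begin{equation}\label{translation}
\tau_\mu^*\cH\cong\cH\otimes M_\mu^{-1},\qquad\mu\in\Lambda^*.
\end{equation}
The support of $\cH$ is thus the preimage of a compact analytic set
\[ Z_F\subset B\times T^*, \]
which we call the \emph{spectral support} of $F$. For $b\in B^\circ$, a point $(b,P)$ lies in $Z_F$ if and only if $H^*(X_b,F_b\otimes P^{-1})\neq0$.

\begin{proposition}\label{constant}
Every irreducible component of $Z_F$ that meets $B^\circ\times T^*$ is of the form $B\times\{P\}$.
\end{proposition}

\begin{proof}
Let $Z$ be such a component. Near a point of $B^\circ\times\fa^*$ over $Z$, represent $Rp_*(F\otimes\cL^{-1})$ by a free complex in degrees $0,\dots,g$, and localise at the prime ideal of a local branch of $Z$. This ideal is minimal in the support, so the cohomology becomes non-zero and of finite length. By (b), the codimension of $Z$ is at most $g$; that is,
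\begin{equation}\label{dimension}
\dim Z\geq m.
\end{equation}
Let $W\subset T^*$ be the image of $Z$, an irreducible compact analytic set, and let $k=\dim W$. By \eqref{dimension}, it is enough to prove that $k=0$. Suppose that $k\geq1$.

Let $\widetilde W\subset\fa^*$ be the preimage of $W$, with its reduced structure. The restriction of $\cH$ to $B\times\widetilde W$ is flat over the complement of a nowhere dense analytic subset of $\widetilde W$, and the smallest such subset is $\Lambda^*$-invariant by \eqref{translation}. There is therefore a smooth dense Zariski open set $W^\circ\subset W$ over whose preimage this restriction is flat. Choose a connected component $W'$ of that preimage. Its stabiliser in $\Lambda^*$ is the image $\Gamma$ of $\pi_1(W^\circ)\rightarrow\pi_1(T^*)=\Lambda^*$.

We claim that $\rk\Gamma\geq2k$. Let $\widehat W\rightarrow W$ be a resolution that is an isomorphism over $W^\circ$. Since $\pi_1(W^\circ)\rightarrow\pi_1(\widehat W)$ is surjective, $\rk\Gamma$ is the dimension of the image of $H^1(T^*,\mathbb{R})$ in $H^1(\widehat W,\mathbb{R})$. The $k$-th power of a K\"ahler class of $T^*$ pulls back to a non-zero element of $H^{2k}(\widehat W,\mathbb{R})$. As the cohomology of $T^*$ is generated in degree one, some product of $2k$ elements of this image is non-zero, and the claim follows.

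Now fix $\lambda\in W'$, and let $\cH_\lambda$ be the restriction of $\cH$ to $B\times\{\lambda\}$. For $\mu\in\Gamma$, the point $\lambda-\mu$ also lies in $W'$. Flatness over the connected space $W'$ and \eqref{translation} give
\[ \chi(\cH_\lambda\otimes N)=\chi(\cH_{\lambda-\mu}\otimes N)=\chi(\cH_\lambda\otimes M_\mu\otimes N) \]
for every line bundle $N$ on $B$. Hence $\rk\Gamma(\cH_\lambda)\geq2k$. On the other hand, the support of $\cH_\lambda$ contains a fibre of $Z\rightarrow W$. By \eqref{dimension}, it is non-empty and has codimension at most $k$ in $B$. Condition \eqref{admissible} then gives $\rk\Gamma(\cH_\lambda)<2k$, a contradiction.
\end{proof}

\begin{notation}
We fix a set $\Omega\subset\fa^*$ of representatives for $\fa^*/\Lambda^*$. If $A$ is the ring of functions of a finite subspace of $\fa^*$ supported in $\Omega$, we identify this subspace with its image in $T^*$. We write $\cL_A$ for the restriction of $\cL$ to the product of $X$ with this subspace. It is a vector bundle on $X$, locally free of rank one over $\cO_X\otimes A$, and it restricts to $\Psi(A)$ on each fibre of $\pi$. Tensor products over $\cO_X\otimes A$ are denoted $\otimes_A$.
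\end{notation}

\begin{proposition}\label{evaluation}
There is a ring $A$ as above such that the sheaf
\[ V:=\pi_*\mathcal{H}om(\cL_A,F) \]
is locally free on $B^\circ$ and the evaluation map $\pi^*V\otimes_A\cL_A\rightarrow F$ is an isomorphism on $\pi^{-1}(B^\circ)$.
\end{proposition}

\begin{proof}
The compact set $Z_F$ has finitely many components. By Proposition \ref{constant}, it meets $B^\circ\times T^*$ in $B^\circ\times\Sigma$ for a finite set $\Sigma$, which we lift to $\Omega$. By Lemma \ref{fibre}(i), for each $b\in B^\circ$ we have $F_b\cong\Psi(Q_b)$ with $Q_b$ supported in $\Sigma$. Being flat with locally free restrictions to the fibres, $F$ is locally free over $B^\circ$. If $r$ is its rank, then every $Q_b$ has length $r$, and is therefore a module over
\[ A:=\prod_{\lambda\in\Sigma}\cO_{\fa^*,\lambda}/\fm_\lambda^{\,r}. \]
By Lemma \ref{fibre}(ii), the space $\Hom(\cL_A|_{X_b},F_b)\cong Q_b$ has dimension $r$ for all $b\in B^\circ$. It follows from (a) that $V$ is locally free on $B^\circ$ with these fibres. Over $B^\circ$, the evaluation map is thus a morphism of vector bundles, and its restriction to each $X_b$ is an isomorphism by the same lemma.
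\end{proof}

\subsection{The structure of vector bundles}

By a \emph{pair} $(V,\theta)$, we mean an algebraic vector bundle $V$ on $B$ and a linear map
\[ \theta:\fa\rightarrow\End(V) \]
whose values are commuting global endomorphisms. Morphisms of pairs are bundle maps that commute with $\theta$. Since $B$ is compact, the joint eigenvalues of $\theta$ are constant, and they form a finite subset of $\fa^*$. To a pair, we associate the holomorphic vector bundle
\[ E(V,\theta):=(q^*V)/\fa,\qquad a\cdot(y,v)=(a\cdot y,e^{2\pi i\theta(a)}v), \]
on $X$. For example, $E(V,\lambda\cdot\mathrm{id})=L_\lambda\otimes\pi^*V$.

\begin{theorem}\label{structure}
Let $X$ be admissible; for instance, let $X$ be a non-K\"ahler C-space. The functor $(V,\theta)\mapsto E(V,\theta)$ is an equivalence between the category of pairs with eigenvalues in $\Omega$ and the category of holomorphic vector bundles on $X$.
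\end{theorem}

\begin{proof}
Regard the elements of $\fa$ as linear functions on $\fa^*$. A pair with eigenvalues in $\Omega$ is then a vector bundle $V$ on $B$ with an action of one of the rings $A$ considered above. The pullback of $\cL_A$ to $Y$ is $\cO_Y\otimes A$, on which $a\in\fa$ acts through the element $e^{2\pi ia}$ of $A$. Consequently,
\[ E(V,\theta)\cong\pi^*V\otimes_A\cL_A. \]
Holomorphic bundles on $B$ are algebraic, so Proposition \ref{evaluation}, with $B^\circ=B$, shows that the functor is essentially surjective.

The restriction of $E(V,\theta)$ to $X_b$ is $\Psi(V_b)$. By Lemma \ref{fibre}(ii) and (a), the natural map
\[ V\rightarrow\pi_*\mathcal{H}om(\cL_A,E(V,\theta)) \]
is an isomorphism. Given a second pair $(V',\theta')$, choose $A$ large enough to act on both. Adjunction then gives
\[ \Hom(E(V',\theta'),E(V,\theta))=\Hom_{\cO_B\otimes A}(V',V), \]
and the right-hand side is the space of morphisms of pairs.
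\end{proof}

Recall that a torsion-free sheaf is \emph{filtrable} if it has a filtration by coherent subsheaves with torsion-free quotients of rank one. The first two parts of the next statement extend the theorems of \cite{Ve} to all C-spaces.

\begin{corollary}\label{consequences}
Let $X$ be admissible.

(i) Every simple vector bundle on $X$ is of the form $L_\lambda\otimes\pi^*V$. This applies, in particular, to bundles that are stable for some Gauduchon metric.

(ii) Every torsion-free coherent sheaf on $X$ is filtrable.

(iii) The ideal sheaf of a point of $X$ is not a quotient of a holomorphic vector bundle. In particular, $X$ does not have the resolution property.
\end{corollary}

\begin{proof}
(i) Each $\theta(a)$ is an endomorphism of the pair $(V,\theta)$. If $E(V,\theta)$ is simple, it must be a scalar.

(ii) Let $F\neq0$ be torsion-free. The $A$-module $V$ of Proposition \ref{evaluation} is non-zero, so it has a non-zero subsheaf annihilated by the maximal ideal of some point $\lambda$. Sections of this subsheaf are maps $\cL_A\rightarrow F$ that factor through $L_\lambda$. Hence $\pi_*(F\otimes L_\lambda^{-1})\neq0$. As $B$ is projective, some line bundle $N$ maps non-trivially to this direct image, which gives an injection $L_\lambda\otimes\pi^*N\rightarrow F$. Divide $F$ by the saturation of the image and use induction on the rank.

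(iii) Let $x\in X_b$, and suppose that $E\rightarrow\cO_X$ has image the ideal sheaf of $x$. Since $g\geq1$, the restriction $E_b\rightarrow\cO_{X_b}$ is neither zero nor surjective. However, $E_b\cong\Psi(Q)$ with $Q$ of finite length, and $\cO_{X_b}\cong\Psi(\C_0)$, where $\C_0$ is the skyscraper sheaf at the origin of $T^*$. By (c), our map is induced by a non-zero map $Q\rightarrow\C_0$. Such a map is surjective, and $\Psi$ is exact on sheaves of finite length, a contradiction.
\end{proof}

\section{Existence theorems}

\subsection{Algebraic bundles on the base}

Theorem \ref{structure} transfers the existence problem from $X$ to $B$. To make the answer explicit, we use the fact that the stable range on $X$ begins strictly above the dimension of $B$. Let $K_0(B)$ denote the Grothendieck group of algebraic vector bundles on $B$.

\begin{lemma}\label{base}
Every class $\xi\in K_0(B)$ of rank $r>m$ is the class of a vector bundle.
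\end{lemma}

\begin{proof}
Let $t$ be the class of a very ample line bundle $\cO(1)$; then $(t-1)^{m+1}=0$. By Serre's lemma, a globally generated bundle of rank greater than $m$ has a nowhere vanishing section. We use the dual statement: if $G$ has rank greater than $m$ and $G^*(x)$ is globally generated, then there is a surjection $G\rightarrow\cO(x)$, and its kernel $G'$ again has $G'^*(x)$ globally generated.

Write $\xi=[V_1]-[V_2]$, and embed $V_2$ as a subbundle of $\cO(j)^{\oplus s}$, with $j\geq0$. If $G$ is the direct sum of $V_1$ and the quotient bundle, then $[G]=\xi+st^j$. Choose $x>j$ such that $G^*(x)$ is globally generated, and apply the above statement $s+1$ times. We obtain a bundle $R$ of rank $r-1\geq m$, with $R^*(x)$ globally generated, such that
\[ [R]=\xi-t^x-(t-1)\beta,\qquad\beta:=s(t^j+\dots+t^{x-1}). \]

If $R^*(y+1)$ is globally generated, there is a surjection $R\oplus\cO(y)\rightarrow\cO(y+1)$. Its kernel has rank $r-1$ and class $[R]-(t-1)t^y$, and satisfies the same hypothesis as $R$. We can repeat this step with non-decreasing values of $y$. Hence, for every polynomial $\varphi\in t^x\Z[t]$ with non-negative coefficients, there is a bundle $R_\varphi$ of class $[R]-(t-1)\varphi$.

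Next, $\beta$ is congruent modulo $(t-1)^m$ to a polynomial $\beta'\in t^x\Z[t]$ whose coefficients are $0$ or $\pm1$. Indeed, Prouhet's classical product gives, for every $\nu\geq1$,
\[ t^i\equiv t^i\Bigl(1-\prod_{l=0}^{m-1}\bigl(1-t^{2^l\nu}\bigr)\Bigr)\pmod{(t-1)^m}. \]
The right-hand side has coefficients $0$ or $\pm1$, and only involves exponents at least $\nu$. Write $\beta$ as a sum of monomials, with repetitions, and apply this to each of them, taking values $\nu\geq x$ that increase fast enough for no exponent to occur twice.

Finally, choose $y>\max\{x,\deg\beta'\}$ and set $\varphi:=t^x+\dots+t^{y-1}-\beta'$. Its coefficients are non-negative, and
\[ [R_\varphi\oplus\cO(y)]=\xi-t^x-(t-1)\beta-(t^y-t^x)+(t-1)\beta'+t^y=\xi.\qedhere \]
\end{proof}

\subsection{Existence of holomorphic structures}

The main result now follows.

\begin{theorem}\label{main}
Let $X$ be a non-K\"ahler C-space, and let $\pi:X\rightarrow B$ be its torus fibration over a flag manifold. Let $E$ be a topological complex vector bundle of rank $r$ on $X$.

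(i) The bundle $E$ has a holomorphic structure if and only if it is topologically isomorphic to $\pi^*V$, for an algebraic vector bundle $V$ on $B$.

(ii) If $r\geq\dim X$, then $E$ has a holomorphic structure if and only if its class in $K(X)$ belongs to $\pi^*K(B)$.

\noindent The same statements hold for every admissible $X$, with $K(B)$ replaced by the image of $K_0(B)$.
\end{theorem}

\begin{proof}
By Proposition \ref{C-spaces} and Theorem \ref{structure}, every holomorphic bundle on $X$ is of the form $E(V,\theta)$. The bundles $E(V,z\theta)$, $z\in\C$, form a holomorphic family that joins it to $E(V,0)=\pi^*V$. This proves that the condition in (i) is necessary, and it is obviously sufficient. The necessity in (ii) follows.

A flag manifold has an algebraic cell decomposition, so that $K_0(B)\rightarrow K(B)$ is surjective. Suppose then that $r\geq\dim X$ and that $[E]=\pi^*\xi$ with $\xi\in K_0(B)$. The rank of $\xi$ is $r\geq m+g>m$, so Lemma \ref{base} provides an algebraic bundle $V$ of class $\xi$. On a complex of real dimension at most $2r$, complex vector bundles of rank $r$ are determined by their classes in K-theory. Hence $E\cong\pi^*V$.
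\end{proof}

\begin{remark*}
The group $\pi^*K(B)$ is generated by the pullbacks of the structure sheaves of the Schubert varieties. By (i), all Chern classes of a holomorphic bundle on $X$ come from $B$; in particular, $c_j=0$ for $j>\dim B$. Thus no non-zero multiple of the class of a point is a Chern class of a holomorphic bundle. This is very different from the case of surfaces, where the existence problem always has a positive answer in rank at least two when $c_1=0$ and $c_2$ is large.
\end{remark*}

For the classical examples, the criterion takes the following form.

\begin{corollary}\label{groups}
Let $X$ be a Calabi--Eckmann manifold, or a simply connected compact Lie group of positive even dimension with a left-invariant complex structure. Then every holomorphic vector bundle on $X$ is stably trivial as a topological bundle. A topological bundle of rank at least $\dim X$ has a holomorphic structure if and only if it is trivial.
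\end{corollary}

\begin{proof}
The base $B$ is a product of two projective spaces in the first case, and the full flag manifold of the group in the second \cite{Sa,P2}. In both cases, the ring $K(B)$ is generated by line bundles \cite{P1}. These become topologically trivial on $X$, because $H^2(X,\Z)=0$. Hence $\pi^*K(B)=\Z$.
\end{proof}

\begin{note}
The Chern character shows that the reduced K-theory of $X$ has rank one for a Calabi--Eckmann manifold, and rank $2^{\ell-1}-1$ for a group of rank $\ell$. In each rank of the stable range, infinitely many topological bundles are therefore excluded.
\end{note}

In the smallest dimension, we can list the holomorphic bundles of all ranks.

\begin{corollary}
On a Calabi--Eckmann threefold $X=S^3\times S^3$, exactly one non-trivial topological complex vector bundle has a holomorphic structure. It is the unique non-trivial bundle of rank two.
\end{corollary}

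\begin{proof}
Line bundles on $X$ are topologically trivial, and ranks at least three are covered by Corollary \ref{groups}. Since $H^1(X,\Z)=H^2(X,\Z)=0$, bundles of rank two are classified by maps to $BSU(2)=\mathbb{HP}^\infty$. Such maps are null-homotopic on $S^3\vee S^3$, and the attaching map of the top cell of $X$ has null-homotopic suspension. The Puppe sequence thus shows that there are exactly two bundles of rank two, induced from $\pi_6(\mathbb{HP}^\infty)=\pi_6(S^4)=\Z/2$ by the collapsing map $X\rightarrow S^6$.

By \cite{Schw}, there is an algebraic bundle $V$ of rank two on $B=\PP^1\times\PP^1$ with $c_1=0$ and $c_2=1$. It is classified by a map $B\rightarrow S^2\wedge S^2=S^4\subset\mathbb{HP}^\infty$ of degree $\pm 1$. As $\pi$ is the product of two Hopf maps $\eta$, the bundle $\pi^*V$ corresponds to $\eta\wedge\eta$, which is the non-zero element of $\pi_6(S^4)$.
\end{proof}

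\end{document}
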